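\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cP}{{\cal P}}
\newcommand{\ot}{\otimes}
\newcommand{\lra}{\longrightarrow}
\newcommand{\hor}{\mathrm{hor}\,}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\epf}{\hfill$\square$\medskip}
\newtheorem{pr}{Proposition}
\newtheorem{de}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{them}{Theorem}

\begin{document}
\title{A short proof of the local description of connections on locally trivial quantum principal fibre bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Calow and Matthes (\cite{CM}) showed that covariant derivatives and connections on a locally trivial quantum principal fibre bundle are classified by local one-forms obeying the gauge transformation law on overlaps. We give a short, self-contained proof of this result, for left and right objects, arbitrary finite coverings and an arbitrary right covariant calculus on the structure group. It rests on one identity in a convolution algebra and on the Chinese remainder theorem for two ideals. Generators and relations for the calculi on the overlaps are not needed, and neither is completeness of the coverings.
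\end{abstract}
{\small MSC: 81R50, 46L87, 16T05\\
Keywords: quantum principal bundle, covariant derivative, connection, gluing}

\section{Introduction}

A gauge field can be given globally, as a connection on a principal bundle, or locally, as a family of potentials related by gauge transformations. In classical geometry the two descriptions are equivalent, and a noncommutative theory of bundles should preserve this equivalence.

Brzezi\'nski and Majid \cite{BM} developed potentials, gauge transformations and connection forms for quantum structure groups. Locally trivial bundles were studied by Durdevi\'c \cite{Dur} over classical manifolds, by Pflaum \cite{Pf} in terms of sheaves, and by Budzy\'nski and Kondracki \cite{BK} over algebras covered by finitely many ideals. In the last setting, and on the basis of \cite{CM0}, Calow and Matthes proved the equivalence of the two descriptions. This is the central result of \cite{CM} (Propositions 10 and 12; we use the numbering of the arXiv version). We know of no other proof in this generality.

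Their method is to push the local operators down to the overlaps and to compare them there. One must then show that the operators preserve the kernels of the restriction maps. For covariant derivatives this is done by analysing covariant differential ideals (Lemmas 1 and 4 of \cite{CM}). For connections it is done by determining generators for the relations of the overlap calculus, which need not be a tensor product, and computing the connection on them (Propositions 4 and 6 and Lemma 6).

The purpose of this note is to remove these steps. We never define a covariant derivative or a connection on an overlap. The paper is arranged as follows.

In Section \ref{bundles} we construct the transition functions. The one nontrivial point is that the overlap algebra of the base embeds into that of the total space. This is part of \cite[Proposition 2]{CM}. It also follows from the theory of principal comodule algebras of Hajac, Kr\"ahmer, Matthes and Zieli\'nski \cite[Theorem 3.3, Proposition 3.4]{HKMZ}. We prove it directly by composing finitely many averaging maps. These are modelled on the projection onto coinvariants given by a total integral \cite{Doi} or a strong connection \cite{HKMZ}, but they use only arbitrary linear lifts.

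Section \ref{calculi} sets up the differential structures and records that two local forms which agree on their overlap have a common lift. This is the completeness of two-element coverings, known from \cite{CM0}.

Section \ref{con} contains the two theorems. A local covariant derivative can be written in terms of $d$, the product, the coaction and a connection form $\omega_i$. Restriction respects the first three, so the derivatives glue as soon as the $\omega_i$ do, and this is exactly the gauge law. The formulas used here are known: they go back to \cite[Sections 3 and 4]{BM}, and they occur in \cite[Proposition 14]{CM}, whose proof relies on the classification. Our point is that they prove the classification. A connection is then obtained from the rule $f\,dg\mapsto f\,Dg$, applied to a common lift for two charts at a time. This observation replaces the whole computation with generators. The right-handed statements follow by passing to opposite algebras.

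Section \ref{ex} treats the structure group $U(1)$. The appendix checks the signs for opposite algebras.

Algebras are unital and over $\C$. As in \cite{CM}, $H$ is a Hopf algebra with bijective antipode $S$. We write $h_{(1)}\ot h_{(2)}$ for the coproduct and $u_{(0)}\ot u_{(1)}$ for right coactions, and call a linear map colinear if it commutes with the coactions. Linear maps from $H$ to an algebra are multiplied by convolution, $(F*G)(h)=F(h_{(1)})G(h_{(2)})$. For a vector space $V$, every colinear map $F:H\lra V\ot H$ has the form
\begin{equation}\label{colin}
F(h)=A(h_{(1)})\ot h_{(2)}\quad\mbox{for a unique linear }A:H\lra V,
\end{equation}
namely $A=(\id\ot\varepsilon)\circ F$. To see this, apply $\id\ot\varepsilon\ot\id$ to the colinearity condition.

\section{Locally trivial bundles and transition functions}\label{bundles}

\begin{de}\label{bundle}
A locally trivial quantum principal fibre bundle (QPFB) consists of a right $H$-comodule algebra $\cP$ with subalgebra of coinvariants $B$, a finite family $(J_i)_{i\in I}$ of ideals of $B$, and surjective colinear homomorphisms
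\[
\chi_i:\cP\lra B_i\ot H,\qquad B_i:=B/J_i,
\]
such that $\chi_i(b)=(b+J_i)\ot1$ for $b\in B$ and the kernels $K_i:=\ker\chi_i$ have zero intersection.
\end{de}
Remark: In \cite{CM} the coverings $(J_i)$ and $(K_i)$ are also required to be complete, which means that $B$ and $\cP$ can be recovered from their pieces by gluing. We shall not use this assumption.
\medskip

Each $K_i$ is an ideal and a subcomodule, and $B\cap K_i=J_i$. Put
\[
B_{ij}:=B/(J_i+J_j),\qquad \cP_{ij}:=\cP/(K_i+K_j),\qquad s_i(h):=1\ot h\in B_i\ot H.
\]
The homomorphism $s_i$ is colinear and has the convolution inverse $s_i^{-1}=s_i\circ S$. For $u=b\ot h$ one has $u_{(0)}s_i^{-1}(u_{(1)})=\varepsilon(h)\,b\ot1$. Hence
\begin{equation}\label{avg}
u_{(0)}s_i^{-1}(u_{(1)})\in\chi_i(B)\qquad\forall u\in B_i\ot H.
\end{equation}

\begin{pr}\label{overlap}
$B\cap(K_i+K_j)=J_i+J_j$. Thus $B_{ij}$ is a subalgebra of $\cP_{ij}$.
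\end{pr}
Proof: For each $k\in I$ choose a linear map $\lambda_k:H\lra\cP$ with $\chi_k\circ\lambda_k=s_k^{-1}$ and $\lambda_k(1)=1$, and set $E_k(f):=f_{(0)}\lambda_k(f_{(1)})$. The map $E_k$ fixes $B$ pointwise and preserves every $K_l$. By (\ref{avg}) it sends $\cP$ into $B+K_k$. So the composite $E$ of all the $E_k$, in any order, sends $\cP$ into $\bigcap_k(B+K_k)$. An element $f$ of this intersection satisfies $f_{(0)}\ot f_{(1)}-f\ot1\in\bigcap_k(K_k\ot H)=0$, and therefore lies in $B$. Thus $E$ is a projection onto $B$ with $E(K_l)\subset J_l$ for all $l$. For $b\in B\cap(K_i+K_j)$ we get $b=E(b)\in J_i+J_j$. The opposite inclusion is obvious.\epf

The algebra $\cP_{ij}$ is a quotient of both $B_i\ot H$ and $B_j\ot H$. We keep the names $s_i$ and $s_j$ for the induced maps $H\lra\cP_{ij}$, whose values commute with $B_{ij}$. The transition functions are defined by
\begin{equation}\label{tau}
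\tau_{ij}:=s_i*s_j^{-1},\qquad\mbox{so that}\qquad s_j=\tau_{ji}*s_i,\quad\tau_{ji}=\tau_{ij}^{-1}.
\end{equation}
They take values in $B_{ij}$: apply (\ref{avg}) in the chart $j$ to a preimage of $s_i(h)\in\cP_{ij}$. They are the transition functions of \cite{CM}, which are characterized there by the relation $s_j=\tau_{ji}*s_i$.

\section{Differential structures}\label{calculi}

A differential calculus over an algebra $C$ is a graded differential algebra with degree zero part $C$, generated by $C$ and $dC$. The universal one is denoted by $\Omega(C)$. Fix calculi $\Gamma(B_i)$ and a right covariant calculus $\Gamma(H)$. Right covariance means that the coproduct extends to a multiplicative coaction $\Gamma(H)\lra\Gamma(H)\ot H$ commuting with $d$. As usual (\cite{Wor}), the right ideal belonging to $\Gamma(H)$ is
\[
R:=\ker\varepsilon\cap\ker\eta,\qquad\mbox{where }\ \eta(h):=S^{-1}(h_{(2)})\,dh_{(1)}\in\Gamma^1(H).
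\]
Since $\eta(1)=0$, we have $\ker\eta=\C1\oplus R$.

Let $\Gamma_i:=\Gamma(B_i)\hat\ot\Gamma(H)$ be the graded tensor product, with $H$ coacting on the second factor. We identify $\gamma\in\Gamma(B_i)$ with $\gamma\ot1$. The map $\chi_i$ extends to a surjective colinear homomorphism of differential algebras $\Omega(\cP)\lra\Gamma_i$. Let $N_i$ be its kernel, and put
\[
\Gamma_{ij}:=\Omega(\cP)/(N_i+N_j),\qquad\mbox{so that }\ \Gamma_{ij}^0=\cP_{ij}.
\]
The restriction maps $\Gamma_i\lra\Gamma_{ij}\longleftarrow\Gamma_j$ respect products, $d$ and the coaction. We say that $u\in\Gamma_i$ and $v\in\Gamma_j$ \emph{agree} if they have the same restriction. In equations stated in $\Gamma_{ij}$ we omit the restriction maps.

\begin{de}
The algebra of forms on the bundle and its horizontal subalgebra are
\begin{align*}
\Gamma_c(\cP)&:=\{(u_i)\in\textstyle\bigoplus_i\Gamma_i\mid u_i\mbox{ and }u_j\mbox{ agree for all }i,j\},\\
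\hor\Gamma_c(\cP)&:=\{(u_i)\in\Gamma_c(\cP)\mid u_i\in\Gamma(B_i)\ot H\mbox{ for all }i\}.
\end{align*}
\end{de}
Thus $\Gamma_c(\cP)$ is the covering completion of $\Omega(\cP)/\bigcap_iN_i$ used in \cite{CM}. Products, $d$ and the coaction act on it componentwise. It contains $\cP$, and we write $\chi_i$ also for its projection onto $\Gamma_i$.

The algebra $\Gamma_c(B)\subset\bigoplus_i\Gamma(B_i)$ is formed in the same way from the surjections $\Omega(B)\lra\Gamma(B_i)$. Their kernels are carried into the $N_i$ by $\Omega(B)\lra\Omega(\cP)$, so $\Gamma_c(B)\subset\hor\Gamma_c(\cP)$. The projections
\begin{equation}\label{onto}
\Gamma_c(\cP)\lra\Gamma_i,\qquad\Gamma_c(B)\lra\Gamma(B_i),\qquad\hor\Gamma_c(\cP)\lra\Gamma(B_i)\ot H
\end{equation}
are surjective. For the first two, use the images of $\Omega(\cP)$ and $\Omega(B)$. For the third, use $\Gamma_c(B)\cP$.

Let $\Gamma_m(B_{ij})$ be the differential subalgebra of $\Gamma_{ij}$ generated by $B_{ij}$. It is the image of $\Gamma(B_i)$ and also of $\Gamma(B_j)$, so it commutes with $s_i(H)$ and with $s_j(H)$. By (\ref{tau}),
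\begin{equation}\label{central}
\tau_{ij}(H)\mbox{ is central in }\Gamma_m(B_{ij}).
\end{equation}

An element of $\Gamma_c(\cP)$ need not come from $\Omega(\cP)$, but any two of its components do.

\begin{lem}\label{crt}
If $u\in\Gamma^n_i$ and $v\in\Gamma^n_j$ agree, then some $w\in\Omega^n(\cP)$ maps to both $u$ and $v$.
\end{lem}
Proof: Choose preimages $u',v'\in\Omega^n(\cP)$. Then $u'-v'=x+y$ with $x\in N_i$ and $y\in N_j$ of degree $n$. Take $w:=u'-x=v'+y$.\epf

\section{Covariant derivatives and connections}\label{con}

All definitions in this section are those of \cite{CM}. A linear map between subspaces of $\Gamma_c(\cP)$ is called \emph{local} if $\chi_i(u)=0$ implies that $\chi_i$ also vanishes on the image of $u$, for every $i$. We prove the two theorems for left objects first and then deduce the right case.

\begin{de}
A left covariant derivative is a local colinear map $D$ of degree one from $\hor\Gamma_c(\cP)$ to itself such that $D(1)=0$ and
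\[
D(\gamma\alpha)=(d\gamma)\alpha+(-1)^n\gamma\,D\alpha,\qquad\gamma\in\Gamma^n_c(B),\ \alpha\in\hor\Gamma_c(\cP).
\]
For a right covariant derivative the last condition is replaced by
\[
D(\alpha\gamma)=(D\alpha)\gamma+(-1)^n\alpha\,d\gamma,\qquad\gamma\in\Gamma_c(B),\ \alpha\in\hor\Gamma^n_c(\cP).
\]
\end{de}

\begin{them}\label{thD}
Left (right) covariant derivatives correspond bijectively to families of linear maps $A_i:H\lra\Gamma^1(B_i)$ with $A_i(1)=0$ and
\begin{equation}\label{gauge}
A_i=\tau_{ij}*A_j*\tau_{ji}+\tau_{ij}*d\tau_{ji}\qquad\mbox{in }\Gamma_m(B_{ij}),\quad\forall i,j\in I.
\end{equation}
The correspondence is $D((\alpha_i))=(D_i\alpha_i)$, where in the left case
\begin{equation}\label{Di}
D_i(\gamma\ot h)=d\gamma\ot h-(-1)^n\gamma A_i(h_{(1)})\ot h_{(2)},\qquad\gamma\in\Gamma^n(B_i),
\end{equation}
and in the right case $D_i(\gamma\ot h)=d\gamma\ot h-A_i(h_{(1)})\gamma\ot h_{(2)}$.
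\end{them}
For arbitrary linear maps $A_i:H\lra\Gamma^1(B_i)$, define $D_i$ by (\ref{Di}) and put
\begin{equation}\label{omega}
\omega_i:=-s_i^{-1}*(ds_i+A_i*s_i):H\lra\Gamma^1_i.
\end{equation}
Since $d(\gamma\ot h)=d\gamma\ot h+(-1)^n\gamma\,ds_i(h)$, formula (\ref{Di}) can be rewritten as
\begin{equation}\label{Domega}
D_i\alpha=d\alpha+(-1)^n\alpha_{(0)}\omega_i(\alpha_{(1)}),\qquad\alpha\in\Gamma^n(B_i)\ot H.
\end{equation}

\begin{lem}\label{glue}
For each pair $i,j$ the following conditions are equivalent.
\begin{enumerate}
\item[(a)] The gauge law (\ref{gauge}) holds for this pair.
\item[(b)] $\omega_i(h)$ and $\omega_j(h)$ agree for all $h\in H$.
\item[(c)] $D_i\alpha_i$ and $D_j\alpha_j$ agree for all $\alpha\in\hor\Gamma_c(\cP)$.
\item[(d)] $D_i\chi_i(f)$ and $D_j\chi_j(f)$ agree for all $f\in\cP$.
\end{enumerate}
\end{lem}
Proof of the lemma: We work in $\Gamma_{ij}$. Substituting $s_j=\tau_{ji}*s_i$ into the definition of $\omega_j$ gives
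\[
\omega_j=-s_i^{-1}*\bigl(ds_i+(\tau_{ij}*A_j*\tau_{ji}+\tau_{ij}*d\tau_{ji})*s_i\bigr).
\]
As $s_i$ is convolution invertible, comparison with (\ref{omega}) shows that (a) and (b) are equivalent. Restriction respects products, $d$ and the coaction, so (b) implies (c) by (\ref{Domega}). Condition (d) is a special case of (c). Finally, by (\ref{Domega}), condition (d) says that $f_{(0)}(\omega_i-\omega_j)(f_{(1)})=0$ for all $f\in\cP_{ij}$. Taking $f=s_i(h)$ gives $s_i*(\omega_i-\omega_j)=0$, which implies (b).\epf

\noindent Proof of Theorem \ref{thD}, left case: Let $D$ be a left covariant derivative. By locality and (\ref{onto}) it induces a colinear map $D_i'$ of degree one on $\Gamma(B_i)\ot H$, which kills $1$ and obeys the Leibniz rule with respect to $\Gamma(B_i)$. By (\ref{colin}), $D_i'\circ s_i=-A_i*s_i$ for a unique $A_i:H\lra\Gamma^1(B_i)$, and $A_i(1)=0$. The Leibniz rule applied to $\gamma\,s_i(h)$ shows that $D_i'=D_i$. Since $D$ takes values in $\Gamma_c(\cP)$, condition (c) holds, and hence so does (\ref{gauge}).

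Conversely, let $(A_i)$ be as in the theorem. By (c), the $D_i$ define a map $D$ from $\hor\Gamma_c(\cP)$ to itself. It is local because it acts componentwise, and the other axioms are read off from (\ref{Di}). The constructions are mutually inverse because $D_i$ and $A_i$ determine each other.\epf

\begin{de}
A left (right) connection is a local, colinear, left (right) $\cP$-linear projection $p$ of $\Gamma^1_c(\cP)$ onto $\hor\Gamma^1_c(\cP)$.
\end{de}

\begin{them}\label{thp}
Left (right) connections correspond bijectively to those left (right) covariant derivatives whose maps $A_i$ all vanish on $R$ (on $S^{-1}(R)$). The correspondence is given by $p(df)=Df$ for $f\in\cP$.
\end{them}
We first settle the question on one chart, using the standard trivialization of a covariant calculus from \cite{Wor}.

\begin{lem}\label{chart}
Let $A_i(1)=0$. A left $(B_i\ot H)$-linear map $p_i:\Gamma^1_i\lra\Gamma^1(B_i)\ot H$ with $p_i\circ d=D_i$ on $B_i\ot H$ exists if and only if $A_i(R)=0$. It is then unique, colinear, and equal to the identity on $\Gamma^1(B_i)\ot H$.
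\end{lem}
Proof of the lemma: The elements $f\,dg$ span $\Gamma_i^1$, which gives uniqueness. If $p_i$ exists, then
\[
p_i(1\ot\eta(h))=-A_i(h_{(1)})\ot S^{-1}(h_{(3)})h_{(2)}=-A_i(h)\ot1,
\]
so $A_i(R)=0$. Conversely, if $A_i(R)=0$, then $A_i$ vanishes on $\ker\eta$, so $A_i=a\circ\eta$ for some linear $a:\Gamma^1(H)\lra\Gamma^1(B_i)$. The linear map $\theta\mapsto S^{-1}(\theta_{(1)})\theta_{(0)}\ot\theta_{(2)}$ on $\Gamma^1(H)$ sends $k\,dh$ to $\eta(h_{(1)})\ot kh_{(2)}$. Composing it with $a\ot\id$, we see that
\[
p_i(\gamma\ot h):=\gamma\ot h,\qquad p_i(b\ot k\,dh):=-bA_i(h_{(1)})\ot kh_{(2)}
\]
is well defined on $\Gamma^1_i=(\Gamma^1(B_i)\ot H)\oplus(B_i\ot\Gamma^1(H))$. All the stated properties are visible in these two formulas.\epf

\noindent Proof of Theorem \ref{thp}, left case: Let $p$ be a left connection. By locality and (\ref{onto}) it induces colinear, left $(B_i\ot H)$-linear projections $p_i$ of $\Gamma^1_i$ onto $\Gamma^1(B_i)\ot H$. By (\ref{colin}), $p_i\circ ds_i=-A_i*s_i$ for a unique $A_i$, and $A_i(1)=0$. Then
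\[
p_i(d(b\ot h))=db\ot h+b\,p_i(ds_i(h))=D_i(b\ot h),
\]
so $A_i(R)=0$ by Lemma \ref{chart}. For $f\in\cP$, the forms $D_i\chi_i(f)$ are the components of $p(df)\in\Gamma_c(\cP)$. Thus (d) of Lemma \ref{glue} holds, and the $A_i$ define a covariant derivative $D$ with $Df=p(df)$.

Conversely, let $D$ be a left covariant derivative with $A_i(R)=0$ for all $i$, and let $p_i$ be given by Lemma \ref{chart}. Take $(u_i)\in\Gamma^1_c(\cP)$ and fix $i,j$. By Lemma \ref{crt}, $u_i$ and $u_j$ are the images of a single element $\sum_kf_k\,dg_k\in\Omega^1(\cP)$. Hence
\[
p_i(u_i)=\chi_i\Bigl(\sum_kf_k\,Dg_k\Bigr),\qquad p_j(u_j)=\chi_j\Bigl(\sum_kf_k\,Dg_k\Bigr).
\]
These are components of one element of $\Gamma_c(\cP)$, so they agree. Therefore $p((u_i)):=(p_i(u_i))$ maps $\Gamma^1_c(\cP)$ to $\hor\Gamma^1_c(\cP)$. By Lemma \ref{chart} it is a connection with $p(df)=Df$. The constructions are mutually inverse because $p_i$ and $A_i$ determine each other.\epf

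\noindent Proof of Theorems \ref{thD} and \ref{thp}, right case: Right covariant derivatives and right connections on $\cP$ are the left ones on the opposite bundle $\cP^\op$, whose Hopf algebra $H^\op$ has antipode $S^{-1}$ (see the appendix). Since $\tau_{ji}(H)$ commutes with $s_i(H)$, the relation $s_j=\tau_{ji}*s_i$ also holds for the opposite product. So the transition functions are unchanged, and by (\ref{central}) the gauge law is unchanged as well. Formula (\ref{Di}) becomes the formula stated for the right case. Finally,
\[
\eta^\op(h)=(dh_{(1)})S(h_{(2)})=-h_{(1)}\,dS(h_{(2)})=-\eta(S(h)),
\]
so $R$ is replaced by $S^{-1}(R)$.\epf

This completes the proof of the classification. The other correspondences of \cite[Propositions 13--15]{CM} follow quickly.

\begin{pr}
The substitution $A_i\mapsto-A_i\circ S$ is a bijection from left connections to right connections.
\end{pr}
Proof: Since $B_{ij}$ commutes with $s_j(H)$, we have
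\[
\tau_{ij}(hk)=s_i(h_{(1)})\tau_{ij}(k)s_j^{-1}(h_{(2)})=\tau_{ij}(h)\tau_{ij}(k).
\]
Hence $\tau_{ji}=\tau_{ij}^{-1}=\tau_{ij}\circ S$. Together with (\ref{central}) this gives
\begin{align*}
(\tau_{ij}*A_j*\tau_{ji})\circ S&=\tau_{ij}*(A_j\circ S)*\tau_{ji},\\
(\tau_{ij}*d\tau_{ji})\circ S&=d\tau_{ij}*\tau_{ji}=-\tau_{ij}*d\tau_{ji}.
\end{align*}
As $S$ is bijective, $(A_i)$ satisfies (\ref{gauge}) if and only if $(-A_i\circ S)$ does. Also, $A_i$ kills $1$ and $R$ if and only if $A_i\circ S$ kills $1$ and $S^{-1}(R)$.\epf

\begin{de}
A left pre-connection form is a linear map $\omega:H\lra\Gamma^1_c(\cP)$ with $\omega(1)=0$ such that
\begin{enumerate}
\item[(i)] the coaction sends $\omega(h)$ to $\omega(h_{(2)})\ot S(h_{(1)})h_{(3)}$;
\item[(ii)] each map $\chi_i\circ\omega+s_i^{-1}*ds_i$ takes values in $\Gamma^1(B_i)\ot H$.
\end{enumerate}
It is a left connection form if the maps in (ii), followed by $\id\ot\varepsilon$, vanish on $R$. The right-handed notions are the left-handed ones for $\cP^\op$.
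\end{de}

\begin{pr}
Left (right) covariant derivatives correspond bijectively to left (right) pre-connection forms. Under this bijection connections correspond to connection forms.
\end{pr}
Proof: It suffices to treat the left case. Put $\omega_i:=\chi_i\circ\omega$. Condition (i) says that each $s_i*\omega_i$ is colinear, and (ii) says that $s_i*\omega_i+ds_i$ takes values in $\Gamma^1(B_i)\ot H$. By (\ref{colin}), the two together mean that $\omega_i$ has the form (\ref{omega}) for a unique $A_i$. Then $\omega_i(1)=-A_i(1)$, and the map in (ii), followed by $\id\ot\varepsilon$, is $-A_i$. Now use the equivalence of (a) and (b) in Lemma \ref{glue} and the two theorems.\epf

\section{Example}\label{ex}

Let $H=\C[z,z^{-1}]$ with $z$ grouplike, and let $R$ be generated by $z+\nu z^{-1}-(1+\nu)$ with $0<\nu\leq1$, as in \cite[Section 5]{CM}. The bundle and the calculi $\Gamma(B_i)$ are arbitrary. The linear maps $A_i$ which kill $1$ and $R$ are given by
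\[
A_i(z^n)=[n]\,a_i,\qquad a_i\in\Gamma^1(B_i),
\]
where $[n]=(1-\nu^n)/(1-\nu)$ for $\nu<1$ and $[n]=n$ for $\nu=1$.

Put $t:=\tau_{ij}(z)$. By (\ref{central}), the gauge law evaluated at $z^n$ reads $[n](a_i-a_j)=-n\,t^{-1}dt$. The relation $z^{-1}dz+\nu z\,dz^{-1}=0$ holds for both $s_j(z)$ and $s_i(z)=t\,s_j(z)$. Subtracting the two versions gives $(1-\nu)\,t^{-1}dt=0$, so $n\,t^{-1}dt=[n]\,t^{-1}dt$ for every $\nu$. Thus left connections are exactly the families of one-forms $(a_i)$ with
\[
a_i=a_j-\tau_{ij}(z)^{-1}d\tau_{ij}(z)\qquad\mbox{in }\Gamma_m(B_{ij}).
\]

\section{Final remarks}

1. The proofs use no completeness assumption on any covering, no distributivity of ideals, and no bicovariance of $\Gamma(H)$. The reason is that membership in $\Gamma_c(\cP)$ is tested on two charts at a time, where Lemma \ref{crt} always applies.
\medskip

\noindent 2. The theorems classify the connections on a given bundle. As in \cite{CM}, they do not assert that (\ref{gauge}) has a solution for every covering. The construction of a bundle from prescribed transition functions is a separate question and plays no role here.

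\section{Appendix: Opposite algebras}

For a graded differential algebra $\Gamma$, let $\Gamma^\op$ have the same differential and the product $u\cdot v:=(-1)^{|u||v|}vu$. This is again a graded differential algebra. The algebra $H^\op$, with the same coproduct and counit, is a Hopf algebra with antipode $S^{-1}$. With the same coaction and the same maps $\chi_i$, the algebra $\cP^\op$ is a locally trivial QPFB for $H^\op$, and $\Gamma(H)^\op$ is right covariant.

The algebras $\Gamma_i^\op$ and $\Gamma(B_i)^\op\hat\ot\Gamma(H)^\op$ coincide, since in both
\[
(\gamma\ot\theta)\cdot(\gamma'\ot\theta')=(-1)^{|\gamma||\gamma'|+|\theta||\gamma'|+|\theta||\theta'|}\,\gamma'\gamma\ot\theta'\theta.
\]
By the universal property, $\Omega(\cP^\op)=\Omega(\cP)^\op$, and likewise for $B$. Hence every algebra constructed in Section \ref{calculi} is replaced by its opposite, on the same underlying vector space. Right $\cP$-linearity becomes left $\cP^\op$-linearity. The right Leibniz rule, multiplied by $(-1)^{|\alpha||\gamma|}$, becomes
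\[
D(\gamma\cdot\alpha)=d\gamma\cdot\alpha+(-1)^{|\gamma|}\gamma\cdot D\alpha,
\]
which is the left Leibniz rule for the opposite product.

\end{document}
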